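\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Projective normality for $K$-trivial varieties]
{A short proof of projective normality for certain Calabi-Yau and hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Mukherjee and Raychaudhury on varieties with trivial canonical bundle. The first states that, for an ample line bundle $A$ on such a four-fold, $nA$ is projectively normal for $n\geq 16$, and for $n\geq 15$ if the four-fold is regular. The second concerns multiples of an ample and globally generated line bundle on a hyperk\"ahler variety of known deformation type. All the multiplication maps involved are handled by one Koszul complex and restriction to a finite set. The proof also shows that the six-dimensional exception in the second theorem does not occur, and it covers O'Grady's ten-dimensional type.
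\end{abstract}

\maketitle

\section*{Introduction}

This note gives a simpler proof of the two main theorems of Mukherjee and Raychaudhury in \cite{MR}. We state the theorem on four-folds first and the one on hyperk\"ahler varieties second. After that we compare the two proofs.

\subsection{Four-folds with trivial canonical bundle}
Let $A$ be an ample line bundle on a smooth projective variety $X$ with $K_X=0$. If $X$ is a $K3$ surface, then $nA$ is projectively normal for $n\geq 3$ by Saint-Donat (see \cite{SD}). If $X$ is a regular three-fold, Gallego and Purnaprajna obtained the same conclusion for $n=8$ and $n\geq 10$ (see \cite{GP}, Corollary 1.10). The result in dimension four is the following.

\begin{thmA}[Mukherjee--Raychaudhury]
Suppose that $A$ is an ample line bundle on a smooth projective four-fold $X$ with $K_X=0$. Then $nA$ is very ample and defines a projectively normal embedding in each of the following cases:
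\begin{itemize}
\item[(1)] $n\geq 16$;
\item[(2)] $n\geq 15$ and $H^1(\OO_X)=0$.
\end{itemize}
\end{thmA}

\subsection{Hyperk\"ahler varieties}
Smaller multiples suffice for a line bundle $B$ that is both ample and globally generated. The answer then depends on the morphism $\varphi_B$ defined by $|B|$; see \cite{SD} for surfaces and \cite{GP} for three-folds. Niu (see \cite{Niu}) treated higher dimensions under hypotheses that include $H^2(\OO_X)=0$, which fails for hyperk\"ahler varieties. For these we consider the deformation types $K3^{[n]}$ (Hilbert schemes), $K^n(T)$ (generalized Kummer varieties), and O'Grady's $\mathscr{M}_6$ and $\mathscr{M}_{10}$.

\begin{thmB}
Suppose that $X$ is a projective hyperk\"ahler variety of dimension $2n\geq 4$ and of type $K3^{[n]}$, $K^n(T)$, $\mathscr{M}_6$ or $\mathscr{M}_{10}$, and that $B$ is an ample and globally generated line bundle on $X$.
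\begin{itemize}
\item[(1)] For every $l\geq 2n$, the bundle $lB$ is projectively normal.
\item[(2)] The bundle $(2n-1)B$ is projectively normal, except possibly when $X$ is of type $K3^{[2]}$, $q_X(B)=2$, and $\varphi_B$ is a map of degree $6$ onto a (possibly singular) quadric in $\PP^5$.
\end{itemize}
Outside this exceptional case, a general curve section of $|B|$ is not hyperelliptic.
\end{thmB}

Theorem B of \cite{MR} is this statement without the type $\mathscr{M}_{10}$ and with a second exception in (2), in which a six-fold of type $K3^{[3]}$ covers a cone over the Veronese surface. We will see that no such six-fold exists.

Both theorems come down to the surjectivity of multiplication maps. In \cite{MR} these maps are treated by four tools, according to the degree: the Castelnuovo-Mumford lemma, the results of \cite{MR0}, Green's $H^0$ lemma on a curve section, and Green's theorem on canonical rings. The last of these does not apply when $\varphi_B(X)$ has minimal degree. That situation is analyzed there through a classification of such covers for four-folds, and through Matsushita's theorem, bounds for $\deg\varphi_B$ and a case analysis for hyperk\"ahler varieties.

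We use none of these results. Put $s=h^0(B)-\dim X$. If one of the multiplication maps is not surjective, a Koszul complex produces a section $x$ with a special property (Lemma \ref{koszul}). Restricting $x$ to a general finite linear section reduces the question to linear algebra, in all the degrees needed (Proposition \ref{mult}). If $\varphi_B(X)$ has minimal degree, we pull back one divisor from it. In Theorem A this gives $s\leq 5A^4$ for $B=5A$, whereas Riemann-Roch gives $s\geq 22A^4$. In Theorem B it gives $s\leq q_X(B)$, whereas Riemann-Roch gives $s\geq q_X(B)$, with equality only in the exceptional case.

As in \cite{MR}, we quote Kodaira vanishing, Kawamata's freeness theorem, Miyaoka's inequality, the classical list of varieties of minimal degree, and the numerical invariants of the hyperk\"ahler types. We also quote the general position theorem.

Several of the ideas are borrowed. Lemma \ref{koszul} is a form of Green's duality theorem (see \cite{G2}, (2.c.6)), applied to a subspace of $H^0(B)$ of dimension $\dim X+1$ as in Artinian reduction. Such a subspace is also the starting point of Bangere and Lacini in \cite{BL}, whose theorem covers the multiples $lB$ with $l>\dim X$. The two cases of Proposition \ref{mult} are versions of Green's $H^0$ lemma (see \cite{G2}, (4.e.1)) and of his theorem in \cite{G1} (cf.\ \cite{MR}, Corollary 1.8), for which we supply a common direct proof. Detecting minimal degree by points in general position goes back to Castelnuovo, and also underlies Green's $K_{p,1}$ theorem in \cite{G2}. Pulling back a ruling of a scroll, and the factor $125$ in Lemma \ref{four}, come from \cite{MR}. We add that this works for all scrolls at once, and that the polarized Fujiki relation turns it into the divisibility statement of Lemma \ref{divides}.

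Section \ref{prelim} collects the quoted results and proves two lemmas. Theorem A is proved in Section \ref{secA} and Theorem B in Section \ref{secB}.

\section{Preliminaries and notations}\label{prelim}

We work over $\mathbb{C}$ and write line bundles additively; powers denote intersection products. In what follows, $X$ is a smooth projective variety of dimension $d\geq 2$ with $K_X=0$, and $B$ is an ample and globally generated line bundle on $X$. We write $\varphi_B:X\to Y\subseteq\PP^r$ for the finite morphism defined by $|B|$, where $Y$ is its image, and we put
\[
s=h^0(B)-d=1+\operatorname{codim}Y .
\]
If $V$ and $V'$ are spaces of sections of line bundles, $V\cdot V'$ is the span of their products.

\subsection{Projective normality}
We call a line bundle $L$ \emph{projectively normal} if it is very ample and $|L|$ embeds $X$ as a projectively normal variety. An ample $L$ has this property as soon as $H^0(L)\cdot H^0(kL)=H^0((k+1)L)$ for all $k\geq 1$ (see \cite{Mu}, \S1). The next lemma describes the obstruction to equalities of this kind.

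\begin{lemma}\label{koszul}
Let $W\subseteq H^0(B)$ be a base point free subspace of dimension $d+1$, and let $M$ be a line bundle such that
\begin{equation}\label{van}
H^j(M-jB)=0\quad\text{for }0<j<d .
\end{equation}
If $H^0(B)\cdot H^0(dB-M)\neq H^0((d+1)B-M)$, then there is a section $x\in H^0(M)$ with
\[
x\notin W\cdot H^0(M-B)\qquad\text{and}\qquad x\cdot H^0(B)\subseteq W\cdot H^0(M).
\]
\end{lemma}

\begin{proof}
For any line bundle $N$ we have the exact Koszul complex
\[
0\to E_{d+1}\to E_d\to\dots\to E_1\to E_0\to 0,\qquad E_j={\textstyle\bigwedge^j}W\otimes(N-jB).
\]
Break it into short exact sequences $0\to F_j\to E_j\to F_{j-1}\to 0$ for $1\leq j\leq d$, with $F_0=E_0$ and $F_d=E_{d+1}$. Fix a generator of $\bigwedge^{d+1}W$. The connecting maps $\delta_j:H^{j-1}(F_{j-1})\to H^j(F_j)$ then compose to a map
\[
\partial_N:H^0(N)\to H^d(N-(d+1)B).
\]
It vanishes on $\ker\delta_1=W\cdot H^0(N-B)$. Multiplication by $y\in H^0(B)$ maps the complex for $N$ to the complex for $N+B$, so $\partial_{N+B}(yx)=y\,\partial_N(x)$ for $x\in H^0(N)$. We apply \eqref{van} twice.
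\begin{itemize}
\item[(i)] For $N=M$ it says that $H^j(E_j)=0$ for $0<j<d$. So $\delta_1,\dots,\delta_{d-1}$ are surjective, and the image of $\partial_M$ is the kernel of $H^d(E_{d+1})\to H^d(E_d)$. This kernel consists of the classes annihilated by $W$.
\item[(ii)] For $N=M+B$ it says that $H^{j-1}(E_j)=0$ for $1<j\leq d$. So $\delta_2,\dots,\delta_d$ are injective, and $\ker\partial_{M+B}=W\cdot H^0(M)$.
\end{itemize}
By assumption, some nonzero linear form on $H^0((d+1)B-M)$ vanishes on $H^0(B)\cdot H^0(dB-M)$. By Serre duality this is a nonzero class $\lambda\in H^d(M-(d+1)B)$ such that $y\lambda=0$ for every $y\in H^0(B)$. By (i) we can write $\lambda=\partial_M(x)$, and $x\notin W\cdot H^0(M-B)$ because $\lambda\neq 0$. Finally $\partial_{M+B}(yx)=y\lambda=0$, so $yx\in W\cdot H^0(M)$ by (ii).
\end{proof}

\subsection{Varieties of minimal degree}
We need two classical theorems. They hold for any irreducible non-degenerate variety $Y\subseteq\PP^r$ of dimension $d\geq 1$ and codimension $s-1$.

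\begin{theorem}[General position]\label{gp}
A general linear subspace $\Lambda\cong\PP^{s-1}$ of $\PP^r$ meets $Y$ in $\deg Y\geq s$ distinct points, and any $s$ of these points span $\Lambda$.
\end{theorem}

For curves see \cite{ACGH}, Chapter III, \S1. The general case follows by cutting $Y$ with $d-1$ general hyperplanes, which keeps it irreducible and non-degenerate. If $\deg Y=s$, one says that $Y$ has \emph{minimal degree}.

\begin{theorem}[del Pezzo, Bertini; see \cite{EH}, Theorem 1]\label{dpb}
If $\deg Y=s\geq 3$, then $Y$ is a rational normal scroll, possibly singular, or else $s=4$ and $Y$ is the Veronese surface in $\PP^5$ or a cone over it. In particular $Y$ is normal.
\end{theorem}

We return to $Y=\varphi_B(X)$. The following consequence is all that we use of this list.

\begin{lemma}\label{divisor}
If $\deg Y=s\geq 3$, then there is a divisor $G$ on $X$ such that either
\[
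B^d=s\,(B^{d-1}\cdot G),\qquad\text{or}\qquad s=4\ \text{ and }\ B\sim 2G .
\]
\end{lemma}

\begin{proof}
Let $e=\deg\varphi_B$, so that $B^d=es$. Since $Y$ is normal and $\varphi_B$ is finite, the preimage of the singular locus of $Y$ has codimension at least two. Hence a Weil divisor $D$ on $Y$ has a pull-back $G=\varphi_B^*D$, obtained by pulling back over the smooth locus and taking the closure. It is Cartier because $X$ is smooth, and its push-forward is $eD$.

If $Y$ is a scroll, let $D$ be one of its rulings $\PP^{d-1}$. The projection formula gives $B^{d-1}\cdot G=e\deg D=e$, which is the first alternative. In the Veronese case, a double line in $\PP^2$ gives a hyperplane section of $Y$ of the form $2D$, and then $B\sim 2G$.
\end{proof}

\subsection{Hyperk\"ahler varieties}
The variety $X$ is \emph{hyperk\"ahler} if it is simply connected and $H^0(\Omega_X^2)$ is generated by a symplectic form. In that case $d=2n$ is even and $H^1(\OO_X)=0$.

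\begin{theorem}[Beauville, Fujiki; see \cite{Be}, \cite{Fu}]\label{bf}
On a hyperk\"ahler variety $X$ of dimension $2n$, the group $H^2(X,\mathbb{Z})$ carries a primitive integral symmetric bilinear form $q_X(\ ,\ )$ with the following properties. The square $q_X(\alpha)=q_X(\alpha,\alpha)$ is positive for ample $\alpha$, and there is a constant $c_X>0$ such that $\alpha^{2n}=c_X\,q_X(\alpha)^n$ for all $\alpha$.
\end{theorem}

For the four types in Theorem B the form $q_X$ is even, and $c_X=3$ for the type $K3^{[2]}$ (see \cite{Be}, \cite{Ra}). For a line bundle $L$ with $q_X(L)=2k$, the Riemann-Roch formula reads
\begin{equation}\label{rr}
\chi(L)=
\begin{cases}
\dbinom{n+k+1}{n} & \text{for the types $K3^{[n]}$ and $\mathscr{M}_{10}$},\\[12pt]
(n+1)\dbinom{n+k}{n} & \text{for the types $K^n(T)$ and $\mathscr{M}_6$}.
\end{cases}
\end{equation}
See \cite{EGL}, Lemma 5.1, and \cite{Ni}, Lemma 5.2, for the two series, and \cite{RO}, Theorem 2, for O'Grady's types.

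\section{Proof of Theorem A}\label{secA}

We first prove a surjectivity criterion in arbitrary dimension. It serves for Theorem B as well.

\begin{proposition}\label{mult}
Let $M$ be a line bundle on $X$. The equality
\[
H^0(B)\cdot H^0(dB-M)=H^0((d+1)B-M)
\]
holds in each of the following cases:
\begin{itemize}
\item[(1)] $B-M$ is ample and $h^0(M)<s$;
\item[(2)] $M=B$, $H^1(\OO_X)=0$ and $\deg Y>s$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition \eqref{van} holds by Kodaira vanishing, except for $j=1$ in case (2), where it is a hypothesis.

Fix a dense open set $\mathscr{U}$ of $d$-dimensional subspaces of $H^0(B)$ whose zero loci in $\PP^r$ satisfy the conclusion of Theorem \ref{gp}. Take a member of $\mathscr{U}$ and adjoin a section that vanishes at none of its finitely many common zeros on $X$. This gives a base point free subspace $W$ of dimension $d+1$ whose general hyperplane belongs to $\mathscr{U}$. The zero sets in $X$ of the hyperplanes of $W$ are the fibres of the finite morphism $X\to\PP^d$ defined by $W$.

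Suppose that the equality fails, and let $x$ be the section given by Lemma \ref{koszul}. As $x\neq0$, its zero locus misses a general fibre of $X\to\PP^d$. So we can write $W=U\oplus\mathbb{C}w$ with $U\in\mathscr{U}$, where neither $x$ nor $w$ vanishes at any point of the zero set $Z\subset X$ of $U$.

Let $\Lambda\subset\PP^r$ be the zero locus of $U$ and let $\Gamma=\varphi_B(Z)=Y\cap\Lambda$. Since $\Gamma$ spans $\Lambda$, the sections of $B$ that vanish on $Z$ are exactly those in $U$. Hence $V=H^0(B)|_Z$ has dimension $s$. Restricting the inclusion $x\cdot H^0(B)\subseteq W\cdot H^0(M)$ to $Z$, we get
\begin{equation}\label{incl}
\frac{x}{w}\cdot V\subseteq H^0(M)|_Z .
\end{equation}

\noindent\textit{Case (1).} Multiplication by $x/w$ is injective on $V$, so \eqref{incl} gives $s\leq h^0(M)$, a contradiction.

\smallskip
\noindent\textit{Case (2).} Dividing by $w$, we regard $V$ as a space of functions on $\Gamma$. Then \eqref{incl} says that $\xi V\subseteq V$ for the function $\xi=x/w$ on $\Gamma$. This function is not constant, for otherwise $x-cw\in U$ for some $c\in\mathbb{C}$, whereas $x\notin W$. As $\Gamma$ has more than $s$ points, we can choose distinct points $p_0,\dots,p_s\in\Gamma$ with $\xi(p_0)\neq\xi(p_1)$.

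Any $s$ of these points impose independent conditions on $V$. So there is, up to a scalar, exactly one nontrivial relation
\[
\sum_{i=0}^s c_i\,v(p_i)=0\qquad\text{for all }v\in V,
\]
and all of its coefficients are nonzero. Replacing $v$ by $\xi v$ gives a relation with coefficients $c_i\,\xi(p_i)$. It must be a multiple of the first, so $\xi(p_0)=\xi(p_1)$, a contradiction.
\end{proof}

For the rest of this section $X$ is a four-fold, $A$ is an ample line bundle on it, and $R_m=H^0(mA)$. Kawamata's theorem (see \cite{Ka}, Corollary 4.2) says that $K_X+aA=aA$ is globally generated for $a\geq 5$. Miyaoka's inequality (see \cite{Mi}) says that $A^2\cdot c_2(X)\geq 0$. By Riemann-Roch and Kodaira vanishing,
\[
h^0(mA)=\frac{m^4}{24}A^4+\frac{m^2}{24}A^2\cdot c_2(X)+\chi(\OO_X)\qquad\text{for } m\geq1,
\]
and therefore
\begin{equation}\label{growth}
h^0(aA)-h^0(kA)\geq\frac{a^4-k^4}{24}\,A^4\qquad\text{for } a>k\geq 1 .
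\end{equation}

\begin{lemma}\label{four}
The following hold.
\begin{itemize}
\item[(1)] If $a\geq 5$ and $m>3a$, then $R_a\cdot R_m=R_{a+m}$.
\item[(2)] If $H^1(\OO_X)=0$, then $R_5\cdot R_{15}=R_{20}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $B=aA$ and $M=kA$ with $k=4a-m<a$. By Proposition \ref{mult}(1), it suffices to check that $h^0(kA)<h^0(aA)-4$. For $1\leq k<a$, the right side of \eqref{growth} is at least $(5^4-4^4)/24>15$, which is enough. In particular $h^0(aA)>15$, and this settles $k\leq 0$, where $h^0(kA)\leq 1$.

(2) Take $B=5A$. By Proposition \ref{mult}(2), it suffices to rule out $\deg Y=s$. From \eqref{growth} with $a=5$ and $k=1$ we get $s\geq 26A^4-4\geq 22A^4$. If $\deg Y=s$, then, since $s>4$, Lemma \ref{divisor} gives a divisor $G$ with $625A^4=125\,s\,(A^3\cdot G)$. Thus $s$ divides $5A^4$, which contradicts $s\geq 22A^4$.
\end{proof}

\begin{proof}[Proof of Theorem A]
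In both cases of the theorem, Lemma \ref{four} gives $R_5\cdot R_m=R_{m+5}$ for all $m\geq n$. Write $n=5j+a$ with $5\leq a\leq 9$, so that $j\geq 2$. For $m\geq n$ we have $m+5j\geq a+20>3a$. Hence
\[
R_{m+n}=R_a\cdot R_{m+5j}=R_a\cdot\underbrace{R_5\cdots R_5}_{j}\cdot R_m\subseteq R_n\cdot R_m .
\]
Letting $m$ run through the positive multiples of $n$ shows that $nA$ is projectively normal.
\end{proof}

\section{Proof of Theorem B}\label{secB}

Now $X$ is a hyperk\"ahler variety of dimension $d=2n\geq 4$, so that $s=h^0(B)-2n$. We compare $s$ with $q_X(B)$ in two ways. The first comparison holds for every deformation type.

\begin{lemma}\label{divides}
If $\deg Y=s\geq 3$, then $s$ divides $q_X(B)$.
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{divisor}. If $s=4$ and $B\sim 2G$, then $q_X(B)=4q_X(G)$. Otherwise $B^{2n}=s\,(B^{2n-1}\cdot G)$. The constant and linear terms in $t$ of the identity $(B+tG)^{2n}=c_X\,q_X(B+tG)^n$ give
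\[
B^{2n}=c_X\,q_X(B)^n,\qquad B^{2n-1}\cdot G=c_X\,q_X(B)^{n-1}q_X(B,G).
\]
Hence $q_X(B)=s\,q_X(B,G)$, and $q_X(B,G)$ is an integer.
\end{proof}

\begin{lemma}\label{lower}
If $X$ is of one of the four types in Theorem B, then $s\geq q_X(B)\geq 2$. Moreover, $s=q_X(B)$ only if $X$ is of type $K3^{[2]}$ and $q_X(B)=2$.
\end{lemma}

\begin{proof}
Write $q_X(B)=2k$, where $k$ is a positive integer. We have to compare $h^0(B)$ with $2(n+k)$, and $h^0(B)=\chi(B)$ by Kodaira vanishing. In the second case of \eqref{rr},
\[
h^0(B)\geq(n+1)(n+k)>2(n+k).
\]
In the first case, since $2\leq n\leq (n+k+1)-2$,
\[
h^0(B)\geq\binom{n+k+1}{2}=\frac{n+k+1}{2}\,(n+k)\geq 2(n+k).
\]
The last inequality is strict unless $n=2$ and $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The bundle $lB$ is projectively normal provided that
\begin{equation}\label{step}
H^0(B)\cdot H^0(mB)=H^0((m+1)B)
\end{equation}
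for all $m\geq l$, as one sees by applying \eqref{step} $l$ times in succession.

For $m\geq 2n$, take $M=(2n-m)B$. Then $B-M$ is ample, and $h^0(M)\leq 1<s$ by Lemma \ref{lower}. So Proposition \ref{mult}(1) gives \eqref{step}, and (1) follows.

If $\deg Y>s$, then Proposition \ref{mult}(2) gives \eqref{step} for $m=2n-1$ as well, so $(2n-1)B$ is projectively normal. Suppose instead that $\deg Y=s$. By Lemma \ref{divides}, either $s\leq 2$ or $s$ divides $q_X(B)$, and in both cases $s\leq q_X(B)$. Lemma \ref{lower} now shows that $X$ is of type $K3^{[2]}$ and $s=q_X(B)=2$. Then $h^0(B)=6$, $Y$ is a quadric in $\PP^5$, and $\deg\varphi_B=B^4/2=3\cdot 2^2/2=6$. This proves (2).

Finally, let $C$ be the smooth curve cut out by $2n-1$ general members of $|B|$. By adjunction $K_C=(2n-1)B|_C$. Outside the exceptional case this bundle is very ample by (2), so $C$ is not hyperelliptic.
\end{proof}

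The situation excepted in Theorem B does arise, as the following known example shows (see \cite{De} and \cite{MR}, Example 3.12).

\begin{example}
Let $S\subset\PP^3$ be a smooth quartic surface that contains no line. Sending a subscheme of length two to the line it spans gives a finite morphism of degree $6$ from $S^{[2]}$ onto the quadric $Gr(2,4)\subset\PP^5$. The pull-back $B$ of $\OO(1)$ has $B^4=12$. Thus $q_X(B)=2$ and $h^0(B)=6$, and the morphism is $\varphi_B$. Theorem B makes no assertion about $3B$ in this case.
\end{example}

\end{document}
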